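# Optimal Gaussian approximation rates for min–max statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peccati and Turchi bounded the Kolmogorov distance between the min–max statistics of a Gaussian and a Gaussian-subordinated $n\times m$ matrix by $C(n^2\Delta\log m\log nm)^{1/3}$, where $\Delta$ is the Malliavin–Stein discrepancy. We prove the bound $C(n+\sqrt{n\log m})\sqrt{\Delta\log m}$ for $m\ge2$. It is optimal in $n$, $m$ and $\Delta$ simultaneously whenever $\log m=O(n)$ or $n=O(1)$. The main tool is a new anti-concentration inequality: the density of a Gaussian min–max is $O(n+\sqrt{n\log m})$, improving on $O(n\sqrt{\log m})$. For nondegenerate covariances we also obtain a bound that is nearly linear in $\Delta$ and polylogarithmic in $n$, with the optimal dimensional factor.

## 1. Introduction

### 1.1 Setting

For $x\in\mathbb R^{n\times m}$ put
$$M_i(x)=\max_{j\le m}x_{ij},\qquad M(x)=\min_{i\le n}M_i(x),\qquad L=\log(em),\qquad \ell=\log(en).$$
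Letters $a,b$ denote matrix positions, and $c,C$ denote positive absolute constants. We write $\phi,\Phi$ for the standard normal density and distribution function, and $\|\cdot\|_1$ for the sum of the absolute values of all entries. A scalar added to a matrix is added to every entry.

Let $X$ be a centered Gaussian matrix with covariance $\Sigma=(\Sigma_{ab})$. Let $F$ be a centered random matrix for which there are integrable random variables $\Gamma_{ab}$ such that
$$\mathbb E[F_a\varphi(F)]=\sum_b\mathbb E[\Gamma_{ab}\,\partial_b\varphi(F)]\qquad\text{for all }a\text{ and all }\varphi\in C_b^\infty. \tag{1}$$
Set
$$\Delta=\mathbb E\max_{a,b}|\Gamma_{ab}-\Sigma_{ab}|.$$
If the entries of $F$ belong to the Malliavin space $\mathbb D^{1,2}$, then (1) holds with $\Gamma_{ab}=\langle DF_b,-D\mathsf L^{-1}F_a\rangle$, where $\mathsf L$ is the Ornstein–Uhlenbeck generator [11]. In that case $\Delta$ is exactly the quantity used by Peccati and Turchi [12]. Any Stein kernel of $F$ also gives (1). If $F$ is Gaussian, we take $\Gamma=\operatorname{Cov}(F)$.

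We bound the distance
$$\mathsf d(F,X)=\sup_{h\in\mathbb R^{n\times m}}\big|\mathbb P(M(F-h)\le0)-\mathbb P(M(X-h)\le0)\big|,$$
which dominates the Kolmogorov distance $d_K(M(F),M(X))$.

The event $\{M(x-h)\le0\}$ equals $\bigcup_i\bigcap_j\{x_{ij}\le h_{ij}\}$. Hence $\mathsf d$ does not change when $F_a$ and $X_a$ are divided by $\sqrt{\Sigma_{aa}}$. **We therefore assume that all entries of $X$ have variance one.** If the variances are only bounded below by $\underline\sigma^2>0$, apply the results to the standardized matrices, whose discrepancy is at most $\Delta/\underline\sigma^2$.

### 1.2 Previous results

Suppose that $m\ge2$ and that $M(X)$ is almost surely attained at a unique position. The main theorem of Peccati and Turchi [12, Theorem 2] gives
$$d_K(M(F),M(X))\le C\big(n^2\,\Delta\,\log m\,\log nm\big)^{1/3}. \tag{2}$$
With $\alpha=n^{-1}\sum_i\mathbb EM_i(X)$, it also gives
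$$d_K(M(F),M(X))\le C\Big(n^2\,\Delta\,\log(nm)\,\max\Big\{1,\alpha^2,\log\frac{n}{\log nm},\log\frac1\Delta\Big\}\Big)^{1/3}. \tag{3}$$
The proof of (2) uses the bound $Cn\sqrt L$ on the density of $M(X)$ [12, Lemma 10], which is Nazarov's inequality [10] summed over the rows. To my knowledge these are still the best bounds for general $n$. Chen, Chen and Wei [2] extended the underlying coupling inequality to matrices with finite third moments. In the Gaussian case they recover the estimate of [12].

More is known for $n=1$. Chernozhukov, Chetverikov, Kato and Koike [4] proved $\mathsf d\le CL\sqrt\Delta$. Fang and Koike [6] proved a bound of order $L\Delta/\lambda$, up to a factor logarithmic in $\Delta/\lambda$, when $\Sigma\succeq\lambda I$. The recent sharp central limit theorems without covariance restrictions [5] concern a single rectangle or polyhedron, whereas $\{M\le x\}$ is a union of $n$ polyhedra. For the particular unions defined by order statistics, surface area bounds are given in [13].

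### 1.3 New results

Define
$$w_i=\mathbb E\max_j(X_{ij})_+\le\sqrt{2L},\qquad W=\sum_{i=1}^nw_i,\qquad S=\min\{n+\sqrt{nL},\ W\}.$$

**Theorem 1 (arbitrary covariance).** For all $n,m\ge1$,
$$\mathsf d(F,X)\le CS\sqrt{L\Delta}\le C\big(n+\sqrt{nL}\big)\sqrt{L\Delta}.$$

No uniqueness assumption is needed. Since $S\le2n\sqrt L$ and $S\le n(1+\alpha)$, the bound $CS\sqrt{L\Delta}$ is at most a constant times the $3/2$ power of each of (2) and (3).

Inserting the density bound of [12] into the method of [4] would give only $Cn\sqrt{\Delta\log m\log nm}$. To reach the optimal order we need a different smoothing of the minimum, together with the following inequality.

**Theorem 2 (anti-concentration).** For every $h\in\mathbb R^{n\times m}$, the variable $M(X-h)$ has a density bounded by $CS\le C(n+\sqrt{nL})$.

In particular, a union of $n$ polyhedra with at most $m$ facets each has Gaussian surface area at most $C(n+\sqrt{nL})$, in any dimension. For $m\le e^n$ this is $O(n)$, the order attained by $n$ thin slabs.

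Under nondegeneracy the polynomial dependence on $n$ disappears. Put
$$\Lambda=\Lambda(n,m)=\ell^2\log(1+m/\ell)\le\ell^2L.$$

**Theorem 3 (nondegenerate covariance).** Suppose $\Sigma\succeq\lambda I$ with $\lambda>0$. Then $M(X-h)$ has a density bounded by $C\sqrt{\Lambda/\lambda}$, and
$$\mathsf d(F,X)\le C\Lambda\,\frac\Delta\lambda\,\log\Big(e+\frac\lambda\Delta\Big).$$
If $F$ is Gaussian and also $\operatorname{Cov}(F)\succeq\lambda I$, then $\mathsf d(F,X)\le C\Lambda\Delta/\lambda$.

**Theorem 4 (lower bounds).** Let $n\ge1$ and $\Delta>0$.

(a) For every $m\ge2$ there are centered Gaussian matrices $X,F$ with discrepancy $\Delta$ such that
$$d_K(M(F),M(X))\ge c\min\big\{1,(n+\ell\sqrt L)\sqrt{L\Delta}\big\}.$$

(b) For every $m\ge1$ there are such matrices with $\Sigma=I$, $\operatorname{Cov}(F)\succeq I$ and
$$d_K(M(F),M(X))\ge c\min\{1,\Lambda\Delta\}.$$

Consequently, **for $2\le m\le e^{n}$ the worst-case Kolmogorov distance has exact order**
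$$\min\{1,\ n\sqrt{\Delta\log m}\}.$$
Theorem 1 is likewise optimal whenever $L=O(n)$ or $n=O(1)$. For fixed $\lambda\in(0,1]$, the Gaussian part of Theorem 3 is optimal for all $n,m,\Delta$.

Two gaps remain. For $1\ll n\ll\log m$, Theorems 1 and 4(a) differ by a factor of at most $CL^{1/4}$. I also do not show that the factor $\log(e+\lambda/\Delta)$ in Theorem 3 is necessary.

**Application to Wiener chaos.** Suppose the entries of $F$ are multiple Wiener–Itô integrals of order $q$, with $\operatorname{Cov}(F)=\Sigma$ and largest fourth cumulant $\kappa_4$. Koike [9, Lemma 2.2] proved $\Delta\le C_q\log^{q-1}(enm)\sqrt{\kappa_4}$. Theorem 1 therefore gives
$$d_K(M(F),M(X))\le C_q\,S\sqrt L\,\log^{(q-1)/2}(enm)\,\kappa_4^{1/4},$$
in place of the rate $\kappa_4^{1/6}$ in [12]. Under nondegeneracy, Theorem 3 gives the rate $\kappa_4^{1/2}$ up to logarithms, with no power of $n$.

## 2. Proof of Theorem 2

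We compare the density of the min–max at two nearby levels. Interactions between different rows turn out to have a favorable sign. The density can then rise only as fast as the codimension-two faces of the individual rows allow. We first estimate these faces.

### 2.1 An estimate for codimension-two faces

Let $v_1,\dots,v_m$ be linearly independent unit vectors in $\mathbb R^m$, and let $Z$ be standard Gaussian in $\mathbb R^m$. Put $\xi_j=\langle v_j,Z\rangle$ and $\rho_{jk}=\langle v_j,v_k\rangle$. For $t\in\mathbb R^m$ and $j\ne k$, define
$$\pi_{jk}(t)=\phi_{jk}(t_j,t_k)\,\mathbb P\big(\xi_l<t_l\ \text{for all } l\ne j,k\ \big|\ \xi_j=t_j,\ \xi_k=t_k\big),$$
where $\phi_{jk}$ is the density of $(\xi_j,\xi_k)$.

**Lemma 5.** For every $t\in\mathbb R^m$,
$$\sum_{j\ne k:\ t_j+t_k\ge1}(1-\rho_{jk})\,\pi_{jk}(t)\le CL.$$

The use of disjoint normal cones goes back to Nazarov [10], and it was applied to faces of higher codimension in [7]. Here the restriction $t_j+t_k\ge1$ makes the bound independent of the correlations.

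*Proof.* Let $K=\{z:\langle v_l,z\rangle\le t_l\text{ for all }l\}$. Let $K_{jk}$ be the set of points of $K$ at which exactly the constraints $j$ and $k$ are equalities. Put
$$N_{jk}=\{y+\alpha v_j+\beta v_k:\ y\in K_{jk},\ \alpha,\beta>0\}.$$
The point of $K$ nearest to $y+\alpha v_j+\beta v_k$ is $y$. Hence the sets $N_{jk}$ are disjoint for distinct unordered pairs.

Fix a pair and write $\rho=\rho_{jk}$. All points of $K_{jk}$ have the same projection $y_0$ onto the plane spanned by $v_j,v_k$, and
$$\phi_{jk}(t_j,t_k)=\frac{e^{-|y_0|^2/2}}{2\pi\sqrt{1-\rho^2}}.$$
The map $(\alpha,\beta)\mapsto\alpha v_j+\beta v_k$ has Jacobian $\sqrt{1-\rho^2}$. Splitting $Z$ along this plane and its orthogonal complement gives
$$\mathbb P(Z\in N_{jk})=(1-\rho^2)\,\pi_{jk}(t)\int_0^\infty\!\!\int_0^\infty e^{-\alpha t_j-\beta t_k-|\alpha v_j+\beta v_k|^2/2}\,d\alpha\,d\beta.$$

Suppose $s=t_j+t_k\ge1$ and, by symmetry, $t_k\le s/2$. On the triangle $0<\alpha<\beta<1/s$ we have
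$$\alpha t_j+\beta t_k=\alpha s+(\beta-\alpha)t_k\le1,\qquad|\alpha v_j+\beta v_k|\le2.$$
So the integral is at least $e^{-3}/(2s^2)$, and
$$(1-\rho)\,\pi_{jk}(t)\le2e^3\,\frac{s^2}{1+\rho}\,\mathbb P(Z\in N_{jk}).$$

Consider the unit vector $u_{jk}=(v_j+v_k)/\sqrt{2(1+\rho)}$. For $z\in N_{jk}$,
$$\langle u_{jk},z\rangle=\frac{s+(\alpha+\beta)(1+\rho)}{\sqrt{2(1+\rho)}}\ge\frac{s}{\sqrt{2(1+\rho)}}.$$
Thus $(1-\rho)\pi_{jk}(t)\le4e^3\,\mathbb E[\langle u_{jk},Z\rangle^2;\,Z\in N_{jk}]$. By disjointness, the sum in the lemma is at most $8e^3\,\mathbb E\max_{j<k}\langle u_{jk},Z\rangle^2$. This is at most $CL$, since the maximum involves fewer than $m^2$ standard normal variables. ∎

### 2.2 A density formula

We may assume that $\Sigma$ is nonsingular. Otherwise replace $X$ by $\sqrt{1-\eta}\,X+\sqrt\eta\,X'$, where $X'$ is an independent matrix with i.i.d. standard normal entries, and let $\eta\downarrow0$. The quantity $S$ converges, and the bound $\mathbb P(M(X-h)\in I)\le CS|I|$ for open intervals $I$ passes to weak limits.

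Fix $a=(i,j)$. Conditionally on $X_a-h_a=x$, the matrix $X-h-x$ has the law of the matrix $Y^a(x)$ with entries
$$Y^a_b(x)=X_b-\Sigma_{ab}X_a+\Sigma_{ab}h_a-h_b-(1-\Sigma_{ab})x.$$
Every entry is nonincreasing in $x$. Define
$$B_a(x)=\{Y^a_{ik}(x)<0\text{ for all }k\ne j\},\qquad D_a(x)=\{M_{i'}(Y^a(x))>0\text{ for all }i'\ne i\}.$$
Then
$$B_a(x)\text{ increases with }x,\qquad D_a(x)\text{ decreases with }x. \tag{4}$$
Put $G_a(x)=\mathbb P(B_a(x))$. Ties have probability zero, so $M(X-h)$ and $M_i(X-h)$ have the densities
$$p(x)=\sum_a\phi(h_a+x)\,\mathbb P\big(B_a(x)\cap D_a(x)\big),\qquad p_i(x)=\sum_j\phi(h_{ij}+x)\,G_{ij}(x).$$
The formula for $p_i$ and the monotonicity of $G_a$ appear in [3].

Write $\pi^i_{jk}$ for the function $\pi_{jk}$ associated with the $i$-th row of $X$. The function $G_{ij}$ is a nondegenerate Gaussian distribution function evaluated along a line. The chain rule gives
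$$\phi(h_{ij}+x)\,G_{ij}'(x)=\sum_{k\ne j}\big(1-\Sigma_{(i,j),(i,k)}\big)\,\pi^i_{jk}(h_{i\cdot}+x). \tag{5}$$

Since $h$ is arbitrary, it suffices to prove $p(0)\le CS$.

### 2.3 The bound $p(0)\le W$

For every real $t$ we have $\phi(t)=\int_0^\infty(t+x)\phi(t+x)\,dx$. By the monotonicity of $G_{ij}$,
$$p_i(0)\le\sum_j\int_0^\infty(h_{ij}+x)_+\,\phi(h_{ij}+x)\,G_{ij}(x)\,dx\le\mathbb E(X_{iJ})_+\le w_i,$$
where $J$ maximizes $X_{ij}-h_{ij}$. Hence $p(0)\le\sum_ip_i(0)\le W$. Bounds of this type for a single row are known; see [3, 5].

### 2.4 The bound $p(0)\le C(n+\sqrt{nL})$

Let $\tau_i=\max\{0,-\min_jh_{ij}\}$. Call the position $(i,j)$ *low* if $h_{ij}\le\tau_i+3$, and *high* otherwise.

**Low positions.** If $(i,j)$ is low and $0\le x\le1/(\tau_i+3)$, then $\phi(h_{ij})\le e^2\phi(h_{ij}+x)$ and $G_{ij}(0)\le G_{ij}(x)$. Averaging over these $x$ gives
$$\sum_{j:\,(i,j)\text{ low}}\phi(h_{ij})\,G_{ij}(0)\le e^2(\tau_i+3)\,\mathbb P\big(M_i(X-h)\le1\big)\le C.$$
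The last step is trivial if $\tau_i=0$. If $\tau_i>0$, some $h_{ij}$ equals $-\tau_i$, so the probability is at most $\Phi(1-\tau_i)$. The low positions therefore contribute at most $Cn$ to $p(0)$.

**High positions.** Let $0<\delta\le1$ and let $a=(i,j)$ be high. For $x\in[-\delta,0]$ and every $k$,
$$\phi(h_a)\le\phi(h_a+x),\qquad(h_{ij}+x)+(h_{ik}+x)\ge1. \tag{6}$$
For $y\in[-\delta,0]$, (4) gives
$$B_a(0)\cap D_a(0)\subset\big(B_a(y)\cap D_a(y)\big)\cup\big(B_a(0)\setminus B_a(y)\big).$$
Using the first inequality in (6) and $G_a'\ge0$, we obtain
$$\phi(h_a)\,\mathbb P\big(B_a(0)\cap D_a(0)\big)\le\phi(h_a+y)\,\mathbb P\big(B_a(y)\cap D_a(y)\big)+\int_{-\delta}^0\phi(h_a+x)\,G_a'(x)\,dx.$$
Sum over all high positions. The first terms on the right add up to at most $p(y)$. By (5), the second inequality in (6) and Lemma 5, the integrands belonging to one row add up to at most $CL$. Including the low positions,
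$$p(0)\le Cn+p(y)+CnL\delta\qquad(-\delta\le y\le0).$$
Since $p$ integrates to one, averaging over $y$ yields $p(0)\le Cn+\delta^{-1}+CnL\delta$. Take $\delta=(nL)^{-1/2}$. ∎

## 3. Proof of Theorem 1

### 3.1 Interpolation

We use the standard Slepian–Stein interpolation, as in [4, 11, 12]. Take $X$ independent of $(F,\Gamma)$ and set $Z_s=\sqrt{1-s}\,F+\sqrt s\,X$. For $g\in C_b^\infty$ and $0<s<1$, identity (1) and Gaussian integration by parts give
$$\frac d{ds}\mathbb Eg(Z_s)=\frac12\sum_{a,b}\mathbb E\big[(\Sigma_{ab}-\Gamma_{ab})\,\partial_{ab}g(Z_s)\big]. \tag{7}$$
Conditioning on $(F,\Gamma)$, we get
$$|\mathbb Eg(F)-\mathbb Eg(X)|\le\frac\Delta2\int_0^1\sup_y\big\|\mathbb E\nabla^2g(y+\sqrt s\,X)\big\|_1\,ds. \tag{8}$$
If $\Delta=0$, this shows that $F$ and $X$ have the same law. From now on we assume $\Delta>0$.

### 3.2 Smoothing

Smoothing the minimum by log-sum-exp, as in [12], would cost an extra factor of $\log n$ in the Hessian. We use a compactly supported mollifier instead.

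**Lemma 6.** For every $\varepsilon>0$ there is $g\in C_b^\infty(\mathbb R^{n\times m})$ such that
$$\mathbf 1\{M\le-2\varepsilon\}\le g\le\mathbf 1\{M\le\varepsilon\}$$
and
$$\|\nabla^2g\|_1\le\frac C{\varepsilon^2}\Big(L\,\mathbf 1\{|M|\le2\varepsilon\}+\sum_{i=1}^n\mathbf 1\{|M_i|\le2\varepsilon\}\Big).$$

*Proof.* Let $\beta=L/\varepsilon$ and $f_i(x)=\beta^{-1}\log\sum_je^{\beta x_{ij}}$. Then $M_i\le f_i\le M_i+\varepsilon$, the gradient of $f_i$ is a probability vector, and $\|\nabla^2f_i\|_1\le2\beta$.

Fix a smooth probability density $\kappa$ supported in $[0,1]$, and let $U_1,\dots,U_n$ be independent with this density. For $y\in\mathbb R^n$ put
$$q(y)=\mathbb E\min_i(y_i+\varepsilon U_i).$$
The function $q$ is smooth and satisfies $\min y\le q(y)\le\min y+\varepsilon$. Its gradient is the law of the minimizing index, hence a probability vector. Putting one derivative on the mollifier gives
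$$\partial_i\partial_kq(y)=-\frac1\varepsilon\int\mathbf 1\{k\text{ minimizes }y+\varepsilon u\}\,\kappa'(u_i)\prod_{l\ne i}\kappa(u_l)\,du.$$
Thus $\sum_k|\partial_i\partial_kq|\le C/\varepsilon$ for each $i$. Moreover, $\partial_iq$ vanishes on the open set $\{y_i>\min y+\varepsilon\}$. Therefore
$$\|\nabla^2q(y)\|_1\le\frac C\varepsilon\,\#\{i:y_i\le\min y+\varepsilon\}.$$

Let $f=q(f_1,\dots,f_n)$. Then $M\le f\le M+2\varepsilon$ and $\|\nabla f\|_1=1$. By the chain rule,
$$\|\nabla^2f\|_1\le\frac{2L}\varepsilon+\frac C\varepsilon\,\#\{i:f_i\le\min_kf_k+\varepsilon\}.$$

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $g=\chi(f/\varepsilon)$. The two-sided bound on $g$ is immediate. The derivatives of $g$ vanish unless $0\le f\le\varepsilon$. In that region $|M|\le2\varepsilon$, and every index counted above satisfies
$$-2\varepsilon\le M\le M_i\le f_i\le f+\varepsilon\le2\varepsilon.$$
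One more application of the chain rule gives the Hessian bound. ∎

### 3.3 Conclusion

The functions $M$ and $M_i$ are positively homogeneous. Theorem 2, applied to $X$ and to each of its rows, gives
$$\mathbb P\big(|M(y+\sqrt sX)|\le2\varepsilon\big)\le\frac{CS\varepsilon}{\sqrt s},\qquad\mathbb P\big(|M_i(y+\sqrt sX)|\le2\varepsilon\big)\le\frac{Cw_i\varepsilon}{\sqrt s}.$$
Since $W\le n\sqrt{2L}$, we have $W\le\sqrt{2L}\,S$. So the function $g$ of Lemma 6 satisfies
$$\sup_y\mathbb E\big\|\nabla^2g(y+\sqrt sX)\big\|_1\le\frac{C(LS+W)}{\varepsilon\sqrt s}\le\frac{CLS}{\varepsilon\sqrt s}.$$
By (8), $|\mathbb Eg(F-h)-\mathbb Eg(X-h)|\le CLS\Delta/\varepsilon$ for every $h$. Hence
$$\mathbb P(M(F-h)\le0)\le\mathbb Eg(F-h-2\varepsilon)\le\mathbb P(M(X-h)\le3\varepsilon)+CLS\Delta/\varepsilon,$$
$$\mathbb P(M(F-h)\le0)\ge\mathbb Eg(F-h+\varepsilon)\ge\mathbb P(M(X-h)\le-3\varepsilon)-CLS\Delta/\varepsilon.$$
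Theorem 2 now gives $\mathsf d(F,X)\le CS(\varepsilon+L\Delta/\varepsilon)$. Take $\varepsilon=\sqrt{L\Delta}$. ∎

## 4. Proof of Theorem 3

We prove slightly more, by allowing rows to share entries. In this section $F$ and $X$ are vectors in $\mathbb R^d$, and
$$M(x)=\min_{i\le n}\max_{a\in J_i}x_a,$$
where $J_1,\dots,J_n$ are nonempty sets of size at most $m$ covering $\{1,\dots,d\}$. In particular $d\le nm$. The matrix case is that of disjoint sets $J_i$.

We need two one-dimensional estimates. Let
$$r=\phi/\Phi,\qquad u=-\log\Phi,\qquad\psi(t)=t\log(1+1/t),\quad\psi(0)=0.$$
The function $r$ is decreasing, and $\psi$ is increasing and concave. For all real $x$,
$$c\,u(x)\psi(u(x))\le r(x)^2\le C\,u(x)\psi(u(x)),\qquad|x|\,r(x)\le C\big(u(x)+\psi(u(x))\big). \tag{9}$$
Indeed, Mills' ratio gives $r\sim xu$ and $x^2\sim2\log(1/u)$ as $x\to+\infty$. It gives $r\sim|x|$, $u\sim x^2/2$ and $\psi(u)\to1$ as $x\to-\infty$. Continuity and positivity handle bounded $x$.

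**Lemma 7.** Let $\xi$ be standard Gaussian in $\mathbb R^d$ and $Q(h)=\mathbb P(M(\xi-h)\le0)$. Then, for every $h$,
$$\|\nabla Q(h)\|_1\le C\sqrt\Lambda,\qquad\|\nabla^2Q(h)\|_1\le C\Lambda.$$

The proof is a weighted, second-order version of the classical count of pivotal variables of a formula in disjunctive normal form (compare [1, 8]).

*Proof.* Let $A=\{a:\xi_a\le h_a\}$. Call row $i$ *satisfied* if $J_i\subset A$. Let $\mathsf f(A)$ be the indicator that some row is satisfied. Then $Q=\mathbb E\mathsf f(A)$ is multilinear in the numbers $\Phi(h_a)$. With $r_a=r(h_a)$, it follows that
$$\partial_aQ=r_a\,\mathbb E\big[\mathsf f(A)-\mathsf f(A\setminus\{a\})\big],\qquad\partial_{aa}Q=-h_a\,\partial_aQ,$$
and, for $a\ne b$,
$$\partial_{ab}Q=r_ar_b\,\mathbb E\big[\mathsf f(A)-\mathsf f(A\setminus\{a\})-\mathsf f(A\setminus\{b\})+\mathsf f(A\setminus\{a,b\})\big].$$

Put $R_i=\sum_{a\in J_i}r_a$ and $T_i=\sum_{a\in J_i}|h_a|r_a$. Let $R$ and $T$ be their maxima over the satisfied rows, with value zero if there are none.

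If no row is satisfied, all the differences above vanish. Otherwise fix a satisfied row $i$. The first difference can be nonzero only if $a\in J_i$. The second difference takes values in $\{-1,0,1\}$, and its nonzero values arise as follows.

- It equals $1$ only if $\mathsf f(A\setminus\{a\})=\mathsf f(A\setminus\{b\})=0$. Then $a,b\in J_i$. The weights $r_ar_b$ of these ordered pairs sum to at most $R^2$.
- It equals $-1$ only if $\mathsf f(A\setminus\{a\})=\mathsf f(A\setminus\{b\})=1$ and $\mathsf f(A\setminus\{a,b\})=0$. Then one of the two indices, say $a$, lies in $J_i$, and $b$ lies in the first row contained in $A\setminus\{a\}$. The weights of these ordered pairs sum to at most $2R^2$.

Hence
$$\|\nabla Q\|_1\le\mathbb ER,\qquad\|\nabla^2Q\|_1\le\mathbb E(T+3R^2). \tag{10}$$

Let $V_i=\sum_{a\in J_i}u(h_a)$, so that row $i$ is satisfied with probability $e^{-V_i}$. By concavity,
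$$\sum_{a\in J_i}\psi(u(h_a))\le m\,\psi(V_i/m)=V_i\log(1+m/V_i).$$
By (9) and the Cauchy–Schwarz inequality,
$$R_i^2\le CV_i^2\log(1+m/V_i),\qquad T_i\le CV_i+CV_i\log(1+m/V_i).$$
Let $V$ be the maximum of $\ell$ and the $V_i$ of the satisfied rows. The function $t\log(1+m/t)$ is increasing, and it is at least $\log2$ for $t\ge1$. Therefore
$$R^2+T\le CV^2\log(1+m/V)\le CV^2\log(1+m/\ell).$$
A union bound gives $\mathbb P(V>\ell+t)\le ne^{-\ell-t}\le e^{-t}$ for $t\ge0$. Thus $\mathbb EV^2\le C\ell^2$, and (10) proves the lemma. ∎

*Proof of Theorem 3.* Write $X=X'+\sqrt\lambda\,\xi'$ in law, where $X'$ is Gaussian and $\xi'$ is an independent standard Gaussian vector. Then
$$\mathbb P(M(X-h)\le x)=\mathbb E\,Q\big((h+x-X')/\sqrt\lambda\big),$$
and Lemma 7 gives the density bound.

Let $\xi$ be a further independent standard Gaussian vector. For $\theta>0$ put
$$g(x)=\mathbb P(M(x+\theta\xi-h)\le0)=Q((h-x)/\theta).$$
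Then $g\in C_b^\infty$ and
$$\mathbb Eg(y+\sqrt sX)=\mathbb E\,Q\Big(\frac{h-y-\sqrt sX'}{\sqrt{\theta^2+\lambda s}}\Big).$$
By (8) and Lemma 7, uniformly in $h$,
$$|\mathbb Eg(F)-\mathbb Eg(X)|\le C\Lambda\Delta\int_0^1\frac{ds}{\theta^2+\lambda s}=C\Lambda\frac\Delta\lambda\log\Big(1+\frac\lambda{\theta^2}\Big). \tag{11}$$

Note that $\Lambda\ge\ell\log(1+m)\ge c\log(2d)$. We may therefore assume $\delta:=\Delta/\lambda<1$. Take $\theta=\delta\sqrt\lambda$ and $t=\sqrt{2\log(2d/\delta)}$. With probability at least $1-\delta$ we have $\max_a|\xi_a|\le t$, and then adding $\theta\xi$ changes $M$ by at most $\theta t$. Apply (11) with $h\pm\theta t$ in place of $h$, and use the density bound on intervals of length $2\theta t$. This gives
$$\mathsf d(F,X)\le C\Lambda\delta\log(1+\delta^{-2})+2\delta+C\delta\sqrt{\Lambda\log(2d/\delta)}\le C\Lambda\delta\log(e+1/\delta).$$

Finally, suppose $F$ is Gaussian with $\operatorname{Cov}(F)\succeq\lambda I$. Then $\Gamma$ is deterministic, and each $Z_s$ is Gaussian with covariance at least $\lambda I$. Splitting off $\sqrt\lambda\,\xi'$ from $Z_s$ as above gives $\|\mathbb E\nabla^2g(Z_s)\|_1\le C\Lambda/\lambda$. Integrate (7) and let $\theta\downarrow0$. ∎

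## 5. Proof of Theorem 4

Let $\eta_1,\eta_2,\dots$ be independent standard normal variables, independent of all other variables introduced below.

**Lemma 8.** Suppose $\mathbb P(x_0<Y\le x_0+\omega)\ge1/4$. Then:

(i) $d_K(Y+\sqrt\Delta\,\eta_1,\,Y)\ge c\min\{1,\Delta/\omega^2\}$.

(ii) For $k\ge2$, $d_K\big(Y+\sqrt\Delta\max_{l\le k}\eta_l,\,Y\big)\ge c\min\{1,\sqrt{\Delta\log k}/\omega\}$.

*Proof.* Let $T$ be the added variable, and let $H_N$ be a sum of $N$ independent copies of $T$, independent of $Y$. Convolution does not increase the Kolmogorov distance, so the triangle inequality gives
$$d_K(Y+H_N,Y)\le N\,d_K(Y+T,Y). \tag{12}$$

(i) Take $N=\lceil11\omega^2/\Delta\rceil$. Then
$$\mathbb P(x_0<Y+H_N\le x_0+\omega)\le\frac{\omega}{\sqrt{2\pi N\Delta}}\le\frac18.$$
The left side of (12) is therefore at least $1/16$.

(ii) The maximum of $k\ge2$ independent standard normals has mean $\mu\ge c\sqrt{\log k}$ and variance at most one. Take
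$$N=\Big\lceil\max\Big\{\frac{2\omega}{\mu\sqrt\Delta},\ \frac{32}{\mu^2}\Big\}\Big\rceil.$$
Chebyshev's inequality gives $\mathbb P(H_N\le\omega)\le4/(N\mu^2)\le1/8$. Hence
$$\mathbb P(Y+H_N\le x_0+\omega)\le\mathbb P(Y\le x_0)+\tfrac18\le\mathbb P(Y\le x_0+\omega)-\tfrac18.$$
The left side of (12) is therefore at least $1/8$. ∎

We apply the lemma to $Y=M(G)$ for two Gaussian matrices $G$.

**Example A.** Let row $i$ of $G$ be $(g_i,-g_i)$, with independent standard normal $g_i$. Then $Y=\min_i|g_i|$ and
$$\mathbb P(0<Y\le t)\ge1-e^{-2\phi(1)nt}\qquad(0<t\le1). \tag{13}$$
So Lemma 8 applies with $\omega=1/n$.

**Example B.** Let $G$ be an $n\times k$ matrix with independent standard normal entries. Then $\mathbb P(Y\le x)=1-(1-\Phi(x)^k)^n$. Define $x_0<x_1$ by $\Phi(x_0)^k=1/(8n)$ and $\Phi(x_1)^k=1/(2n)$. Then
$$\mathbb P(x_0<Y\le x_1)\ge1-e^{-1/2}-\tfrac18>\tfrac14.$$
Also
$$\log4=k\int_{x_0}^{x_1}r(x)\,dx\ge k\,r(x_1)\,(x_1-x_0).$$
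Since $u(x_1)=\log(2n)/k$, (9) gives $k^2r(x_1)^2\ge c\Lambda(n,k)$. So Lemma 8 applies with $\omega\le C/\sqrt{\Lambda(n,k)}$.

*Proof of (b).* Let $X$ be as in Example B with $k=m$, and let $F_{ij}=X_{ij}+\sqrt\Delta\,\eta_1$. The discrepancy is $\Delta$, both covariances are at least $I$, and $M(F)=M(X)+\sqrt\Delta\,\eta_1$. Apply Lemma 8(i).

*Proof of (a).* First let $m\ge4$ and $k=\lfloor\sqrt m\rfloor$, so that $\log k\ge cL$. Let $G$ be the matrix of either example; it has at most $k$ columns. Index new columns by pairs $(j,l)$, where $j$ is a column of $G$ and $l\le k$, and set
$$X_{i,(j,l)}=G_{ij},\qquad F_{i,(j,l)}=G_{ij}+\sqrt\Delta\,\eta_l.$$
Repeat one column in both matrices as often as needed to obtain exactly $m$ columns. The discrepancy is $\Delta$, and
$$M(X)=M(G),\qquad M(F)=M(G)+\sqrt\Delta\max_{l\le k}\eta_l.$$
By Lemma 8(ii), Examples A and B give the respective lower bounds
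$$c\min\{1,n\sqrt{L\Delta}\}\qquad\text{and}\qquad c\min\{1,\sqrt{\Lambda(n,k)\,L\Delta}\}.$$
If $k\ge\ell^2$, then $\Lambda(n,k)\ge\frac12\ell^2\log k\ge c\ell^2L$, and the larger of the two bounds proves (a). If $k<\ell^2$, then $\ell\sqrt L\le Cn$ and the first bound suffices.

For $m\in\{2,3\}$, use the same construction with Example A and $k=1$. Then $\mathbb P(M(X)\le0)=0$, while (13) gives
$$\mathbb P(M(F)\le0)\ge\Phi(-1)\,\mathbb P(Y\le\sqrt\Delta)\ge c\min\{1,n\sqrt\Delta\}.$$
This proves (a), since $L$ is bounded in this case. ∎

**Remark.** In (a), one may replace $X$ by $\sqrt{1-\varepsilon}\,X+\sqrt\varepsilon\,X'$, where $X'$ is independent with i.i.d. standard normal entries, and keep $F-X$ unchanged. The discrepancy stays equal to $\Delta$, and $d_K$ is lower semicontinuous under weak convergence. So the lower bound also holds with nonsingular $\Sigma$, and hence under the uniqueness assumption of [12].
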